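\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\nm}[1]{\left\|#1\right\|}
\newcommand{\spk}[1]{\left\langle #1\right\rangle}

\title[Lattice tiles of minimal complexity]{Lattice tiles of minimal complexity\\ for all cut-and-project schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every aperiodic Euclidean cut-and-project scheme with $k$-dimensional physical space has a window whose model sets contain only $O(r^k)$ patches of radius $r$. This is the smallest possible order, and no algebraic or Diophantine assumption is needed. Like the classical Rauzy fractal, the window is the closure of its interior and induces a lattice tiling. All finite Boolean combinations of its translates have minimal complexity as well, so windows of minimal complexity approximate any given window. It also follows that every free minimal action of $\ZZ^k$ by translations of a torus has a coding by domain exchanges with $O(r^k)$ blocks.
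\end{abstract}

\maketitle

\section{Introduction}

Let $k,d\geq1$ and let $\LL$ be a lattice in $\RR^k\times\RR^d$, whose points we write as $x=(x_\parallel,x_\perp)$. We call $\LL$ a \emph{cut-and-project scheme} if both projections are injective on $\LL$ and $\LL_\perp$ is dense in $\RR^d$. The injectivity of $x\mapsto x_\perp$ serves to exclude periods. A \emph{window} is a bounded set $W\subset\RR^d$ with non-empty interior and boundary of Lebesgue measure zero. A vector $u\in\RR^d$ is \emph{nonsingular} for $W$ if $\LL_\perp+u$ does not meet $\partial W$. It then determines the \emph{model set}
\[Y(W,u)=\{x_\parallel : x\in\LL,\ x_\perp+u\in W\}\subset\RR^k .\]
The $r$-\emph{patch} of $Y=Y(W,u)$ at $y\in Y$ is the set $(Y-y)\cap B(0,r)$. The number $P_W(r)$ of distinct $r$-patches does not depend on $u$ and is called the \emph{complexity}. We refer to \cite{BG} for background.

If $d=1$ and $W$ is an interval, then $P_W(r)$ has order $r^k$. The obvious windows in higher dimension behave much worse: for the canonical polytope and a generic lattice the order is $r^{kd}$ \cite{Julien}. Rauzy \cite{Rauzy} found a scheme with $k=1$ and $d=2$ in which a fractal lattice tile restores the order $r^k$. Many tiles of this kind have been built since. Recent examples are the tent-tiles of Scheicher, Sirvent and Surer \cite{SSS}, who relate them to Rauzy fractals and obtain lattice tilings, with or without a reflected copy, for eight of the ten special Pisot units. These tiles come from a self-similarity, which is available only for special algebraic data.

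The question behind such constructions is whether \emph{every} scheme has a tile that can play the role of the interval. Our main result says that it has.

\begin{theorem}\label{main}
For every cut-and-project scheme $\LL\subset\RR^k\times\RR^d$ there is a compact set $\R\subset\RR^d$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $\R$ is the closure of its interior, its boundary has measure zero, and it tiles $\RR^d$ with respect to a lattice contained in $\LL_\perp$.
\item If a window $W$ is obtained from finitely many arbitrary translates of $\R$ by unions, intersections and differences, then $P_W(r)=O(r^k)$. In particular, $P_\R(r)=O(r^k)$.
\end{enumerate}
\end{theorem}

This determines the least order of complexity in every scheme and shows that it is attained near every window.

\begin{theorem}\label{dense}
Let $\LL\subset\RR^k\times\RR^d$ be a cut-and-project scheme. Every window satisfies $\liminf_{r\to\infty}P_W(r)/r^k>0$. If $S\neq\emptyset$ is compact and $O\supset S$ is open, then there is a window $W$, equal to the closure of its interior, such that $S\subset W\subset O$ and $P_W(r)=O(r^k)$.
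\end{theorem}

In dynamical terms we obtain codings of Rauzy's type for actions of any rank, with constants that depend only on the dimensions.

\begin{theorem}\label{coding}
For all $k,d\geq1$ there is a constant $C$ with the following property. Let $\alpha_1,\dots,\alpha_k\in\RR^d$ be such that the map $\ZZ^k\to\TT^d$, $n\mapsto\sum n_l\alpha_l$, is injective and has dense image. Then there is a $\ZZ^d$-tile $\R\subset[-C,C]^d$, subdivided into at most $C$ subtiles, such that:
\begin{enumerate}[\rm(i)]
\item each subtile is the closure of its interior and has boundary of measure zero, and translation by each $\alpha_l$ acts on $\R$ as an exchange of the subtiles;
\item the $\ZZ^k$-subshift $X$ that codes the orbits by the subtiles has at most $Cr^k$ blocks on $\{-r,\dots,r\}^k$, for every integer $r\geq1$;
\item $X$ is minimal and uniquely ergodic, and it is an almost everywhere one-to-one topological extension of the action on $\TT^d$.
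\end{enumerate}
\end{theorem}

Our tool is a hierarchy of discrete planes in which each level is pieced together from boundedly many translates of one function. Three points make this work without Diophantine assumptions. First, we count the patterns seen \emph{simultaneously} at several distant places. This is what controls the seams between the pieces. Second, discrete lines with few simultaneous patterns exist for every slope, by induction on the dimension: up to the scale at which a line becomes well distributed, it stays near a rational hyperplane of bounded height. Third, for $k\geq2$ the natural scales of the lattice may be very different in different directions. We remove this anisotropy by adding $k$ integer coordinates, which provide an almost cubic grid of any prescribed mesh.

We turn to earlier work. The complexity of polytopal windows was determined by Julien \cite{Julien} and by Koivusalo and Walton \cite{KW}; the order $r^k$ occurs only under conditions on the ranks of the sublattices parallel to the faces. The same order arises for linearly repetitive sets, see Lagarias and Pleasants \cite{LP}, and for self-similar constructions such as those of Arnoux and Ito \cite{AI}. Beyond the algebraic case, Berth\'e, Steiner and Thuswaldner \cite{BST} and Pytheas Fogg and No\^us \cite{FN} treated $k=1$ by continued fraction algorithms. They obtained codings with $2n+1$ factors of length $n$ for almost every translation of $\TT^2$, and \cite{BST} also contains codings for almost every translation of $\TT^3$. The corresponding problem for balanced words was posed by Berth\'e and Labb\'e \cite{BL}. Our concern here is arbitrary rank $k$, all lattices, and stability under Boolean combinations of translates.

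Several ingredients are familiar. Having boundedly many building blocks at each scale is the standard source of low complexity, see \cite{Ferenczi,Espinoza}. The errors of the successive levels are summed in a geometric series, as for Rauzy fractals. Forcing agreement by writing fixed patches at marked places is in the spirit of Toeplitz sequences and of almost one-to-one extensions \cite{JK,FW}. The lower bound in Theorem~\ref{dense} is elementary, and we claim no novelty for it.

We determine the order of growth but not the best constant. In particular, for $k=1$ we do not reach the exact value $dn+1$. We also make no claim about the connectedness of $\R$ or the dimension of its boundary, and we treat only Euclidean internal spaces.

Section~\ref{sec:pre} fixes the notation and proves the lower bound. Section~\ref{sec:hier} introduces hierarchies and bounds their complexity. Section~\ref{sec:con} constructs them, first for lines and then for planes. The tile is built in Section~\ref{sec:proofs}, where the three theorems are proved.

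\section{Preliminaries}\label{sec:pre}

We use the maximum norm $\nm{\cdot}$ and the induced operator norm. The closed ball of radius $r$ about $x$ is $B(x,r)$.

\subsection{Geometry of numbers}
We need three classical facts. For the first two see \cite[Chapters I and VIII]{Cassels}; the third is Kronecker's theorem.
\begin{enumerate}[(G1)]
\item If $x_1,\dots,x_m$ are linearly independent points of a lattice of rank $m$, then the lattice has a basis whose elements are linear combinations of the $x_i$ with coefficients in $[0,1]$.
\item For each $e\geq1$ there is $\gamma_e>0$ such that the following holds. If all non-zero vectors of the dual of a lattice $\Delta\subset\RR^e$ have norm at least $\lambda$, then $\Delta$ has a basis of vectors of norm at most $\gamma_e/\lambda$.
\item A subgroup of $\RR^k$ is dense unless some non-zero vector has an integer inner product with all its elements.
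\end{enumerate}

\subsection{Discrete planes}
Let $e\geq0$, $\Lambda=\ZZ^k\times\ZZ^e$ and $A\in\RR^{e\times k}$. For $v=(n,y)\in\RR^k\times\RR^e$ put
\[h(v)=n,\qquad \pi(v)=y-An,\qquad |v|=\max\{\nm{h(v)},\nm{\pi(v)}\}.\]
We call $h(v)$ the \emph{site} of $v$ and say that $v$ lies \emph{over} $h(v)$. For every real vector $z$ there is $p\in\Lambda$ with $|p-z|\leq1$, and at most $(2c+1)^{k+e}$ points $p\in\Lambda$ satisfy $|p-z|\leq c$. Homomorphisms of lattices are always extended linearly to real vectors.

A \emph{plane of slope $A$} is a set $E=\{v:\pi(v)=c\}$, and the \emph{distance} of $v$ from $E$ is $\nm{\pi(v)-c}$. A \emph{discrete plane} is the graph $\Gamma\subset\Lambda$ of a function $\ZZ^k\to\ZZ^e$. Its point over $n$ is denoted by $\Gamma(n)$. We say that $\Gamma$ is \emph{$D$-close} to $E$ if all its points have distance at most $D$ from $E$.

\begin{definition}\label{def:simple}
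For $\tau=(\tau_1,\dots,\tau_q)\in(\ZZ^k)^q$ and $r\geq1$, the \emph{$(\tau,r)$-pattern} of $\Gamma$ at $n\in\ZZ^k$ is the family
\[\big(\Gamma(n+\tau_i+x)-\Gamma(n)\big)_{1\leq i\leq q,\ x\in\ZZ^k\cap B(0,r)} .\]
Let $K$ be a positive function on the positive integers. We call $\Gamma$ \emph{$K$-simple} if, for all $q$, all $\tau\in(\ZZ^k)^q$ and all $r\geq1$, it has at most $K(q)r^k$ distinct $(\tau,r)$-patterns.
\end{definition}

The bound must not depend on the size of the shifts $\tau_i$. Translates and pointwise limits of $K$-simple discrete planes are $K$-simple.

\subsection{Model sets}\label{ssec:model}
Let $W$ be a window and let $u$ be nonsingular. The $r$-patch at $x_\parallel$ is determined by which of finitely many translates of $x_\perp+u$ belong to $W$, and none of these lies on $\partial W$. The patch therefore does not change when $x_\perp+u$ is moved slightly. Since $\LL_\perp$ is dense, all nonsingular $u$ yield the same patches.

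Choose a basis of $\LL$ in which the last $d$ vectors have linearly independent projections to $\RR^d$. After a linear change of coordinates in $\RR^d$ we may then write
\begin{equation}\label{normal}
\LL=L:=\ZZ^k\times\ZZ^d,\qquad x_\perp=\pi(x)=y-An\quad\text{for } x=(n,y).
\end{equation}
Both $x\mapsto(x_\parallel,\pi(x))$ and $x\mapsto(h(x),\pi(x))$ are linear isomorphisms. Hence there is a constant $c$ with
\begin{equation}\label{compare}
\nm{h(x)}\leq c\,(\nm{x_\parallel}+\nm{\pi(x)}).
\end{equation}

\begin{proposition}\label{lower}
Every window satisfies $\liminf_{r\to\infty}P_W(r)/r^k>0$.
\end{proposition}
\begin{proof}
Choose a linear form $\psi$ on $\RR^d$ that is injective on the countable set $\LL_\perp$. Then $\psi^*(x_\parallel)=\psi(x_\perp)$ is an injective homomorphism on $\LL_\parallel$, and it is bounded on $Y=Y(W,u)$. The set $Y-Y$ has only finitely many non-zero elements $t$ of norm at most $r$, so there is $\eta>0$ with $|\psi^*(t)|\geq\eta$ for all of them. Choose $z\in Y$ with $\psi^*(z)>\sup_Y\psi^*-\eta$.

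Suppose that two distinct points $y,y'\in Y\cap B(z,r/2)$ have the same $r$-patch, and put $t=y'-y$. This patch contains $z-y$ and $z-y'$, so $z+t$ and $z-t$ lie in $Y$. At one of these points $\psi^*$ exceeds its supremum, a contradiction. Thus $P_W(r)\geq\#(Y\cap B(z,r/2))$. As $W$ has non-empty interior, $Y$ is relatively dense \cite[Chapter 7]{BG}, and the assertion follows.
\end{proof}

\section{Hierarchies of discrete planes}\label{sec:hier}

\subsection{Patchworks}
A \emph{$K_0$-filler} is a function $F:\ZZ^k\to\ZZ^e$ of the form
\[F(n)=F_1(n_1)+\dots+F_k(n_k),\]
where each $F_l:\ZZ\to\ZZ^e$ has a $K_0$-simple graph.

Fix such an $F$, two radii $0\leq\rho'\leq\rho$, and a set $\W\subset\Lambda$ with finitely many points over each site. The elements of $\W$ are called \emph{anchors}. A site $n\in\ZZ^k$ is \emph{covered} if $\nm{n-h(w)}\leq\rho$ for some anchor $w$. For a covered site we select an anchor $w(n)$ as follows. If there are anchors with $\nm{n-h(w)}\leq\rho'$, we take the lexicographically least of them. Otherwise we take the lexicographically least anchor with $\nm{n-h(w)}\leq\rho$. The \emph{patchwork} of $\W$ consists of the points
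\[w(n)+\big(x,F(x)\big),\qquad x=n-h(w(n)),\]
one over each covered site $n$. This construction commutes with translations by $\Lambda$.

\begin{lemma}\label{patch}
Suppose that there are at most $b$ anchors. Let $\tau\in(\ZZ^k)^q$ and $r\geq1$. Then the patchwork has at most $c\,r^k$ distinct $(\tau,r)$-patterns at the sites where such a pattern is defined. Here $c$ depends only on $k$, $b$, $q$ and $K_0$.
\end{lemma}
\begin{proof}
Put $\tau_0=0$ and fix a coordinate $l$. The \emph{$l$-profile} of an integer $n_l$ is the following information, recorded for all $0\leq i\leq q$, all anchors $w$ and all integers $x$ with $|x|\leq r$. With $z=n_l+\tau_{i,l}+x-h(w)_l$, it consists of
\begin{enumerate}[(a)]
\item the truth values of $|z|\leq\rho$ and of $|z|\leq\rho'$;
\item the vector $F_l(z)-F_l(n_l)$.
\end{enumerate}
Part (a) of the profiles of $n_1,\dots,n_k$ determines the anchors selected at $n$ and at the sites in the balls $B(n+\tau_i,r)$. Part (b) then determines the heights over these sites, up to the common summand $F(n)$. So the $k$ profiles determine the pattern at $n$.

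It remains to show that there are $O(r)$ profiles for each $l$. Put $b'=b(q+1)$. There are at most $4b'$ critical numbers $h(w)_l-\tau_{i,l}\pm\rho$ and $h(w)_l-\tau_{i,l}\pm\rho'$, and at most $4b'(2r+1)$ integers lie within distance $r$ of one of them. For the other integers, part (a) takes at most $4b'+1$ values. Part (b) is a pattern of the graph of $F_l$ with $b'$ shifts, so it takes at most $K_0(b')r$ values.
\end{proof}

\subsection{Hierarchies and towers}

\begin{definition}\label{def:hier}
Let $k,e,D$ be positive integers, let $\kappa\geq1$, and let $K_0$ be a function. A \emph{hierarchy} with these \emph{parameters} consists of the following data, for $j\geq0$:
\begin{itemize}
\item lattices $\Lambda_j=\ZZ^k\times\ZZ^{e_j}$ with $e_j\leq e$, and slopes $A_j$, with associated $\pi_j$ and $|\cdot|_j$;
\item homomorphisms $M_j:\Lambda_{j+1}\to\Lambda_j$;
\item numbers $N_j$ with $N_0=1$ and $\nu_j:=N_{j+1}/N_j\geq2$;
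\item $K_0$-fillers $F^{(j)}:\ZZ^k\to\ZZ^{e_j}$ and radii $0\leq\rho_j'\leq\rho_j:=\kappa^2\nu_j$.
\end{itemize}
With $H_j=h\circ M_0\cdots M_{j-1}$ we require, for all real vectors $v$,
\begin{enumerate}[(H1)]
\item $\nm{\pi_j(M_jv)}\leq\frac14\nm{\pi_{j+1}(v)}$;
\item $\kappa^{-1}|v|_j\leq\max\{\nm{H_jv}/N_j,\ \nm{\pi_j(v)}\}\leq\kappa|v|_j$;
\item $\nm{F^{(j)}(n)-A_jn}\leq(D-1)/2$ for all $n\in\ZZ^k$ with $\nm n\leq\rho_j$.
\end{enumerate}
\end{definition}

One should think of $H_jp$ as the position, at level $0$, of a point $p$ of level $j$, and of $N_j$ as the spacing of these positions. The maps $M_j$ need not be injective.

By (H1), $M_j$ maps $\ker\pi_{j+1}$ into $\ker\pi_j$. By (H2), $H_{j+1}=H_jM_j$ is injective on $\ker\pi_{j+1}$. Hence $M_j$ maps each plane of slope $A_{j+1}$ bijectively onto a plane of slope $A_j$. From (H1) and (H2) we also get
\begin{equation}\label{stretch}
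|M_jv|_j\leq\kappa\max\{\kappa\nu_j|v|_{j+1},\ \tfrac14|v|_{j+1}\}=\rho_j|v|_{j+1}.
\end{equation}

Let $\Gamma\subset\Lambda_{j+1}$ be a discrete plane that is $D$-close to a plane $E$ of slope $A_{j+1}$. Its \emph{thickening} is
\[\Gamma^+=\Gamma+\{(0,y):y\in\ZZ^{e_{j+1}},\ \nm y\leq D+1\}.\]
It contains every lattice point of distance at most $1$ from $E$, and all its points have distance at most $2D+1$ from $E$. By (H2), only finitely many points of $\Gamma^+$ are mapped by $M_j$ over a given site. We define $\Phi_j(\Gamma)$ as the patchwork of the anchors $M_j(\Gamma^+)$ with filler $F^{(j)}$ and radii $\rho_j',\rho_j$. It does not depend on $E$, and
\begin{equation}\label{equiv}
\Phi_j(\Gamma+v)=\Phi_j(\Gamma)+M_jv\qquad(v\in\Lambda_{j+1}).
\end{equation}

\begin{lemma}\label{close}
$\Phi_j(\Gamma)$ is a discrete plane that is $D$-close to $M_jE$.
\end{lemma}
\begin{proof}
Given a site $n$, choose $z\in E$ with $h(M_jz)=n$ and $p\in\Lambda_{j+1}$ with $|p-z|_{j+1}\leq1$. Then $p\in\Gamma^+$, and $\nm{h(M_jp)-n}\leq\rho_j$ by \eqref{stretch}. So every site is covered. By (H1) the anchors have distance at most $(2D+1)/4$ from $M_jE$. By (H3) the points of the patchwork have distance at most $(2D+1)/4+(D-1)/2\leq D$.
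\end{proof}

A sequence of planes $E_j$ of slope $A_j$ is \emph{coherent} if $M_jE_{j+1}=E_j$ for all $j$. A \emph{tower} over it is a sequence of discrete planes $\Gamma_j\subset\Lambda_j$ such that $\Gamma_j$ is $D$-close to $E_j$ and $\Gamma_j=\Phi_j(\Gamma_{j+1})$. We call $\Gamma_0$ the \emph{base} of the tower.

Towers exist over every coherent sequence. Indeed, round $E_J$ to a discrete plane, apply $\Phi_{J-1},\dots,\Phi_0$, and let $J\to\infty$ along a subsequence. A diagonal argument applies because there are finitely many candidates over each site, and because the point of $\Phi_j(\Gamma)$ over a given site depends only on the points of $\Gamma$ in a bounded set. For the same reason, if coherent sequences converge level by level, then towers over them have a subsequence that converges to a tower over the limit.

\subsection{Complexity}
In this subsection all constants depend only on the parameters of the hierarchy and, where it appears, on $q$. Put $c_0=\kappa\max\{\kappa^2,4D\}+\kappa(D+1)$.

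\begin{lemma}\label{local}
Let $\Gamma_j,\Gamma_j'\subset\Lambda_j$ be discrete planes, each $D$-close to some plane of slope $A_j$. Let $\Gamma_0,\Gamma_0'$ be their images under $\Phi_0\cdots\Phi_{j-1}$.
\begin{enumerate}[\rm(a)]
\item Every $x\in\ZZ^k$ lies within distance $2c_0N_j$ of $H_j(\Gamma_j)$.
\item If $\Gamma_j$ and $\Gamma'_j$ have the same points in $H_j^{-1}B(x,r+2c_0N_j)$, then $\Gamma_0$ and $\Gamma_0'$ agree over $B(x,r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We consider one step. Let $\Gamma,\Gamma'\subset\Lambda_{i+1}$ be as in the statement and let $p\in\Phi_i(\Gamma)$. Suppose that $w=M_i(p'+(0,y))$ with $\nm y\leq D+1$, and that
\begin{equation}\label{near}
\nm{h(p-w)}\leq\rho_i,\qquad\nm{\pi_i(p-w)}\leq4D .
\end{equation}
Applying (H2) to $p-w$ and to $(0,y)$ gives
\begin{equation}\label{parent}
\nm{H_ip-H_{i+1}p'}\leq\kappa N_i\max\{\rho_i,4D\}+\kappa N_{i+1}(D+1)\leq c_0N_{i+1}.
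\end{equation}
The point $p$ and all anchors of $\Gamma$ have distance at most $D$ from one plane. So \eqref{near} holds for every anchor of $\Gamma$ whose site is within $\rho_i$ of $h(p)$, and there is at least one such anchor. Hence $H_ip$ is within $c_0N_{i+1}$ of $H_{i+1}(\Gamma)$.

Now suppose that $\Gamma$ and $\Gamma'$ have the same points in $H_{i+1}^{-1}B(H_ip,c_0N_{i+1})$. By \eqref{parent}, every anchor of $\Gamma$ whose site is within $\rho_i$ of $h(p)$ is an anchor of $\Gamma'$. In particular $\Gamma$ and $\Gamma'$ have a common anchor, so $\nm{\pi_i(p-w')}\leq4D$ for all anchors $w'$ of $\Gamma'$. By \eqref{parent} again, every anchor of $\Gamma'$ whose site is within $\rho_i$ of $h(p)$ is an anchor of $\Gamma$. Thus the same anchor is selected at $h(p)$, and $p\in\Phi_i(\Gamma')$.

Both assertions follow by iteration, because $N_1+\dots+N_j\leq2N_j$.
\end{proof}

\begin{proposition}\label{complexity}
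The base of every tower is $K$-simple, where $K$ depends only on the parameters of the hierarchy.
\end{proposition}
\begin{proof}
Put $c_1=\kappa(1+8c_0+4D)$.

\emph{Step 1.} We claim that for $\tau\in(\ZZ^k)^q$ and $1\leq s\leq c_1\nu_j$, the discrete plane $\Gamma_j$ has at most $K'(q)s^k$ distinct $(\tau,s)$-patterns, with $K'$ independent of $j$.

Put $\tau_0=0$. For a site $n$, let $\W(n)$ be the set of anchors in $M_j(\Gamma_{j+1}^+)$ whose sites lie within $s+\rho_j$ of some $n+\tau_i$ with $0\leq i\leq q$. Let $w(n)$ be the anchor selected at $n$. Then $\W(n)-w(n)\subset\bigcup_iM_j(V_i)$, where
\[V_i=\{v\in\Lambda_{j+1}:\nm{\pi_{j+1}(v)}\leq4D+2,\ \nm{h(M_jv)-\tau_i}\leq s+2\rho_j\}.\]
For $v,v'\in V_i$ we have $|M_j(v-v')|_j=O(\nu_j)$. By (H2) at level $j$ this gives $\nm{H_{j+1}(v-v')}=O(N_{j+1})$. By (H2) at level $j+1$ we get $|v-v'|_{j+1}=O(1)$. Hence $\bigcup_iM_j(V_i)$ has at most $b$ elements, where $b$ depends only on $q$ and the parameters.

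So there are at most $2^b$ possible sets $\W(n)-w(n)$. The pattern of $\Gamma_j$ at $n$ is the pattern of the patchwork of this set at $n-h(w(n))$. The claim follows from Lemma~\ref{patch}.

\emph{Step 2.} Let $t=(t_1,\dots,t_q)\in(\ZZ^k)^q$, $t_0=0$ and $r\geq1$. Choose $j$ with $N_j\leq r<N_{j+1}$ and put $s=c_1r/N_j$. By Lemma~\ref{local}(a) we can choose, for each $x\in\ZZ^k$, a point $p(x)\in\Gamma_j$ with $\nm{H_jp(x)-x}\leq2c_0N_j$. Put
\[\tau_i=h(p(t_i)-p(0))\quad(0\leq i\leq q),\qquad\tau=(\tau_0,\dots,\tau_q).\]
Suppose that $p\in\Gamma_j$ and $\nm{H_jp-x-t_i}\leq r+2c_0N_j$. The vector $v=p-p(x)-p(t_i)+p(0)$ satisfies $\nm{\pi_j(v)}\leq4D$ and $\nm{H_jv}\leq r+8c_0N_j$. So (H2) gives
\begin{equation}\label{seen}
\nm{h(p)-h(p(x))-\tau_i}\leq s .
\end{equation}

Assume that $x-H_jp(x)=x'-H_jp(x')=:z$ and that $\Gamma_j$ has the same $(\tau,s)$-pattern at $h(p(x))$ and $h(p(x'))$. By \eqref{seen}, the discrete planes $\Gamma_j-p(x)$ and $\Gamma_j-p(x')$ have the same points in $H_j^{-1}B(z+t_i,r+2c_0N_j)$, for $0\leq i\leq q$. By Lemma~\ref{local}(b) and \eqref{equiv}, the corresponding translates of $\Gamma_0$ agree over the balls $B(z+t_i,r)$. This means that $\Gamma_0$ has the same $(t,r)$-pattern at $x$ and $x'$.

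Since $1\leq s\leq c_1\nu_j$, Step 1 bounds the number of $(t,r)$-patterns of $\Gamma_0$ by
\[(4c_0N_j+1)^k\,K'(q+1)\,s^k\leq\big((4c_0+1)c_1\big)^kK'(q+1)\,r^k.\qedhere\]
\end{proof}

\section{Construction of hierarchies}\label{sec:con}

\subsection{Discrete lines}
We first take $k=1$. The result will supply the fillers for general $k$.

\begin{proposition}\label{lines}
For every $e\geq0$ there are a number $D_e$ and a function $K_e$ with the following property. For every $a\in\RR^e$ there is a function $f:\ZZ\to\ZZ^e$ with $K_e$-simple graph such that $\nm{f(n)-na}\leq D_e$ for all $n$.
\end{proposition}
\begin{proof}
We use induction on $e$, the case $e=0$ being trivial. Let $e\geq1$. Call $a$ \emph{totally irrational} if $1$ and the coordinates of $a$ are linearly independent over $\mathbb Q$. Such vectors are dense and the conclusion passes to pointwise limits, so we may assume that $a$ is totally irrational.

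Put $R=\lceil8e\gamma_e\rceil$ and $\kappa=1+eR$. We construct a hierarchy with $\Lambda_j=\ZZ\times\ZZ^e$, totally irrational slopes $a_j$, $a_0=a$ and $\rho_j'=0$, whose parameters depend only on $e$. Proposition~\ref{complexity}, applied to a tower over the lines $\ker\pi_j$, then finishes the proof.

\emph{The next level.} Suppose that $a_j$ and $N_j$ are given. Consider the forms
\[\xi(n,y)=\eta_0n+\spk{\eta,y},\qquad\eta_0\in\ZZ,\quad\eta\in\ZZ^e,\quad0<\nm\eta\leq R,\]
and choose one for which $\delta=\xi(1,a_j)$ is positive and minimal. Then $\delta\leq1/2$, and $\xi(\Lambda_j)=\ZZ$ by minimality. We have
\begin{equation}\label{xi}
\xi(v)=\delta h(v)+\spk{\eta,\pi_j(v)}.
\end{equation}
Hence $\pi_j$ maps $\ker\xi$ isomorphically onto $\RR^e$, and $\Delta=\pi_j(\Lambda_j\cap\ker\xi)$ is a lattice.

A non-zero vector of the dual of $\Delta$ is induced by an integer form $\xi'(n,y)=\eta_0'n+\spk{\eta',y}$ that is not a multiple of $\xi$. After subtracting an integer multiple of $\xi$ we may assume that $\delta'=\xi'(1,a_j)$ satisfies $|\delta'|\leq\delta/2$. Then $\eta'\neq0$, because otherwise $\delta'$ would be a non-zero integer. The minimality of $\delta$ therefore gives $\nm{\eta'}>R$. By \eqref{xi} the dual vector equals $\eta'-(\delta'/\delta)\eta$, so its norm is at least $R/2$.

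By (G2), the lattice $\Lambda_j\cap\ker\xi$ has a basis $b_1,\dots,b_e$ with $\nm{\pi_j(b_i)}\leq1/(4e)$. Choose $b_0\in\Lambda_j$ with $\xi(b_0)=1$ and define
\[M_j(n,y)=nb_0+\sum_iy_ib_i,\qquad M_j(1,a_{j+1})=\delta^{-1}(1,a_j),\qquad N_{j+1}=N_j/\delta .\]
As $M_j$ is an isomorphism of lattices, $a_{j+1}$ is totally irrational.

\emph{Conditions (H1) and (H2).} For a real vector $v$ we have
\[M_jv=\delta^{-1}h(v)\,(1,a_j)+v',\qquad v'=M_j(0,\pi_{j+1}(v))\in\ker\xi .\]
The choice of the $b_i$ and \eqref{xi} give
\[\nm{\pi_j(v')}\leq\tfrac14\nm{\pi_{j+1}(v)},\qquad|h(v')|\leq\frac{eR}{4\delta}\nm{\pi_{j+1}(v)}.\]
The first inequality is (H1). We claim that
\begin{equation}\label{shear}
|H_jv-N_jh(v)|\leq eRN_j\nm{\pi_j(v)}
\end{equation}
for all $j$. This is clear for $j=0$. If it holds for $j$, then $H_j(1,a_j)=N_j$ and
\[|H_{j+1}v-N_{j+1}h(v)|=|H_jv'|\leq N_j|h(v')|+eRN_j\nm{\pi_j(v')}\leq eRN_{j+1}\nm{\pi_{j+1}(v)}.\]
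So \eqref{shear} holds for all $j$, and it implies (H2).

\emph{The filler.} The slope $\bar a=a_j-\delta\eta/\spk{\eta,\eta}$ satisfies $\xi(1,\bar a)=0$ and $\nm{\bar a-a_j}\leq\delta$. Let $g\leq R$ be the greatest common divisor of the entries of $\eta$. Choose $U\in\mathrm{GL}_e(\ZZ)$ with last row $\eta/g$, from a finite set of matrices that depends only on $e$. Then $U\bar a=(a',-\eta_0/g)$ with $a'\in\RR^{e-1}$. Let $f'$ be the function that the induction hypothesis gives for $a'$, and put
\[F^{(j)}(n)=U^{-1}\big(f'(n),\lfloor-n\eta_0/g\rfloor\big).\]
A pattern of its graph at $n$ is determined by the corresponding pattern of $f'$ and by $n$ modulo $g$. So $F^{(j)}$ is an $RK_{e-1}$-filler. For $|n|\leq\rho_j=\kappa^2/\delta$ we have
\[\nm{F^{(j)}(n)-na_j}\leq\nm{U^{-1}}\max\{D_{e-1},1\}+\kappa^2 .\]
Thus (H3) holds with an integer $D$ that depends only on $e$.
\end{proof}

\subsection{Discrete planes}
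From now on $L=\ZZ^k\times\ZZ^d$ and $\pi(n,y)=y-An$. We assume that \emph{$\pi$ is injective on $L$ and $\pi(L)$ is dense in $\RR^d$}. Put $m=k+d$, and fix an integer $D\geq1$ with $(D-1)/2\geq k\max\{D_d,D_m\}$. Further put
\[D'=4D+2,\qquad g=(m+2)D'+1,\qquad\sigma=\frac1{8D'mg^{m-1}} .\]

We need bases of $L$ that are very close to $\ker\pi$, but whose small integer combinations all have sites of comparable size.

\begin{lemma}\label{basis}
For all $\varepsilon,N^*>0$ there is a basis $b_1,\dots,b_m$ of $L$ such that $\sum_i\nm{\pi(b_i)}\leq\varepsilon$, the number $N=4D'\sum_i\nm{h(b_i)}$ is at least $N^*$, and
\[\Big\|\sum_iy_ih(b_i)\Big\|\geq\sigma N\qquad\text{for all } y\in\ZZ^m\text{ with }0<\nm y\leq D'.\]
\end{lemma}
\begin{proof}
Let $\varepsilon'>0$ and let $L'$ be the group generated by the points $x\in L$ with $\nm{\pi(x)}<\varepsilon'$. The open $\varepsilon'/2$-neighbourhoods of $\pi(L')$ and of $\pi(L\setminus L')$ are disjoint and cover $\RR^d$. By connectedness, $L'=L$. So (G1) gives a basis $x_1,\dots,x_m$ of $L$ with $\nm{\pi(x_i)}\leq m\varepsilon'$. Order it so that $\lambda=\nm{h(x_1)}$ is the largest of the numbers $\nm{h(x_i)}$. Since $\pi$ is injective on the discrete set $L$, we have $\lambda\to\infty$ as $\varepsilon'\to0$.

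Put $b_1=x_1$ and $b_i=x_i+g^{i-1}x_1$ for $i\geq2$. Then $\lambda\leq N\leq\lambda/\sigma$, and the first two requirements hold if $\varepsilon'$ is small. We have
\[\sum_iy_ib_i=\Big(\sum_iy_ig^{i-1}\Big)x_1+\sum_{i\geq2}y_ix_i .\]
If $y_i=0$ for all $i\geq2$, the site of this vector has norm at least $\lambda$. Otherwise the coefficient of $x_1$ has modulus at least $g-2D'=mD'+1$, while the last sum has a site of norm at most $mD'\lambda$. In both cases the norm is at least $\lambda\geq\sigma N$.
\end{proof}

\begin{proposition}\label{planes}
There is a hierarchy with $\Lambda_0=L$, $A_0=A$, $\kappa=3$, $\rho_j'=\sigma\nu_j/9$ and $\nu_j\to\infty$, whose parameters depend only on $k$ and $d$, and which has the following properties.
\begin{enumerate}[\rm(a)]
\item There are homomorphisms $s_j:L\to\Lambda_j$ with $s_0=\mathrm{id}$ and $M_js_{j+1}=s_j$ that map planes of slope $A$ onto planes of slope $A_j$.
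\item If $j\geq1$, $v\in\Lambda_j\setminus\{0\}$ and $\nm{\pi_j(v)}\leq D'$, then $\nm{H_jv}\geq\sigma N_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that level $j-1$ and the map $s_{j-1}$ have been defined. The linear map $\pi_{j-1}s_{j-1}$ vanishes on $\ker\pi$. So there is $\Theta>0$ with $\nm{\pi_{j-1}(s_{j-1}x)}\leq\Theta\nm{\pi(x)}$ for all real $x$. Apply Lemma~\ref{basis} with $\varepsilon=1/(4\Theta)$ and $N^*=(j+1)N_{j-1}$. Put $N_j=N$ and let $\beta:\ZZ^m\to L$ be the isomorphism $y\mapsto\sum y_ib_i$.

The group $\ZZ^k+A^T\ZZ^d$ is dense in $\RR^k$ by (G3), since no non-zero $n\in\ZZ^k$ has $An\in\ZZ^d$. Therefore, as $\chi$ runs through the homomorphisms $L\to\ZZ^k$, the linear maps $x\mapsto\chi(x,Ax)$ are dense in $\RR^{k\times k}$. Choose $\chi$ such that
\[\chi(x,Ax)=G^{-1}x\qquad\text{with}\qquad\nm{G-N_jI}\leq N_j/2 .\]
Let $\Lambda_j=\ZZ^k\times\ZZ^m$ and define
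\[s_j(x)=(\chi(x),\beta^{-1}x),\qquad\mu_j(n,y)=\beta(y),\qquad M_{j-1}=s_{j-1}\mu_j,\qquad A_jn=\beta^{-1}(Gn,AGn).\]
Then $\mu_js_j=\mathrm{id}$ and $s_j(\ker\pi)=\ker\pi_j$, which gives (a). It also follows that $M_0\cdots M_{j-1}=\mu_j$.

For a real vector $v$ we have $\mu_jv=(Gh(v),AGh(v))+\beta(\pi_j(v))$. Hence
\[\nm{\pi_{j-1}(M_{j-1}v)}\leq\Theta\nm{\pi(\beta(\pi_j(v)))}\leq\tfrac14\nm{\pi_j(v)},\]
which is (H1). Moreover,
\begin{equation}\label{grid}
H_jv=Gh(v)+h(\beta(\pi_j(v))),\qquad\nm{h(\beta(\pi_j(v)))}\leq\frac{N_j}{4D'}\nm{\pi_j(v)} .
\end{equation}
As $\frac12N_j\nm n\leq\nm{Gn}\leq\frac32N_j\nm n$, this gives (H2) with $\kappa=3$.

Let $v$ be as in (b). If $h(v)\neq0$, then \eqref{grid} gives $\nm{H_jv}\geq N_j/4\geq\sigma N_j$. If $h(v)=0$, then $\pi_j(v)$ is a non-zero integer vector of norm at most $D'$, and Lemma~\ref{basis} gives the same bound.

Finally, for every $j\geq0$, apply Proposition~\ref{lines} to each of the $k$ columns of $A_j$ and let $F^{(j)}$ be the sum of the resulting functions of the respective coordinates. This is a $\max\{K_d,K_m\}$-filler, and (H3) holds by the choice of $D$.
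\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The tile}
We use the hierarchy of Proposition~\ref{planes}. For $u\in\RR^d$ the planes
\[E_j(u)=s_j\big(\{z:\pi(z)=-u\}\big)\]
form a coherent sequence. A tower over it is called a \emph{tower over $u$}. By \eqref{equiv}, for each $x\in L$,
\begin{equation}\label{shift}
(\Gamma_j)_j\text{ is a tower over }u\iff(\Gamma_j-s_jx)_j\text{ is a tower over }u+\pi(x).
\end{equation}
The next lemma replaces the coincidence conditions used for substitutions.

\begin{lemma}\label{unique}
For almost every $u\in\RR^d$, all towers over $u$ have the same base.
\end{lemma}
\begin{proof}
Put $\theta=\sigma/60$. Let $j$ be large and let $p\in\Lambda_{j+1}$ have distance at most $1$ from $E_{j+1}(u)$. We first show that
\begin{equation}\label{agree}
\text{the bases of all towers over $u$ agree over }B(H_{j+1}p,\,2\theta N_{j+1}).
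\end{equation}
Let $(\Gamma_i)_i$ be such a tower. Then $p\in\Gamma_{j+1}^+$, so $w=M_jp$ is an anchor. Any other point of $\Gamma_{j+1}^+$ has the form $p+v$ with $v\neq0$ and $\nm{\pi_{j+1}(v)}\leq D'$. Proposition~\ref{planes}(b), (H1) and (H2) give
\[\sigma N_{j+1}\leq\nm{H_jM_jv}\leq3N_j\max\{\nm{h(M_jv)},D'\}.\]
Since $\nu_j$ is large, $\nm{h(M_jv)}\geq\sigma\nu_j/3=3\rho_j'$. Hence $w$ is selected at every site of $B(h(w),\rho_j')$. Over this ball $\Gamma_j$ is therefore the graph of $F^{(j)}$ translated by $w$, whichever tower we started with.

If $p'\in\Gamma_j$ and $\nm{H_jp'-H_{j+1}p}\leq\sigma N_{j+1}/27$, then (H2) gives
\[\nm{h(p'-w)}\leq3\max\{\sigma\nu_j/27,\,2D\}=\rho_j' .\]
So all towers over $u$ have the same points of level $j$ in $H_j^{-1}B(H_{j+1}p,\sigma N_{j+1}/27)$. For large $j$ we have $\sigma N_{j+1}/27-2c_0N_j\geq2\theta N_{j+1}$, and Lemma~\ref{local}(b) proves \eqref{agree}.

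Let $U_j$ be the set of those $u$ for which some $p\in\Lambda_j$ has distance at most $1$ from $E_j(u)$ and satisfies $\nm{H_jp}\leq\theta N_j$. This set is closed, and it is $\ZZ^d$-periodic because $H_js_j=h$. We estimate its measure in $\TT^d$.

Let $u$ be arbitrary and let $z=s_j(0,-u)$. Then $z\in E_j(u)$ and $H_jz=0$. Choose $p\in\Lambda_j$ with $|p-z|_j\leq1$, so that $\nm{H_jp}\leq3N_j$. For each $n\in\ZZ^k\cap B(H_jp,\theta N_j)$, the point $p-s_j(n,0)$ shows that $u+\pi(n,0)\in U_j$. Thus at least $(\theta N_j)^k$ of the at most $(9N_j)^k$ vectors $n\in\ZZ^k\cap B(0,4N_j)$ satisfy $u+\pi(n,0)\in U_j$. Integration over $u\in\TT^d$ shows that $U_j$ has measure at least $(\theta/9)^k$.

Consequently, the set $U$ of points that belong to infinitely many $U_j$ has positive measure. If $u\in U$, then by \eqref{agree} the bases of all towers over $u$ agree over arbitrarily large balls about $0$, so they coincide. By \eqref{shift} the same is true for all $u\in U+\pi(L)$. This set has full measure, because it has positive measure and is invariant under a dense group of translations.
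\end{proof}

\begin{proposition}\label{tile}
There is a compact set $\R\subset[-D,D]^d$ that is the closure of its interior, has boundary of measure zero, and tiles $\RR^d$ with respect to $\ZZ^d$, such that the following holds. For every $u$ that is nonsingular for $\R$, the set
\[\Gamma^u=\{p\in L:\pi(p)+u\in\R\}\]
is a $K$-simple discrete plane, where $K$ depends only on $k$ and $d$.
\end{proposition}
\begin{proof}
Let $\R_0$ be the set of all $u$ for which the base of some tower over $u$ contains $0$. It lies in $[-D,D]^d$, and it is closed because limits of towers are towers. By \eqref{shift}, $\pi(p)+u\in\R_0$ if and only if $p$ lies in the base of some tower over $u$.

Every base has exactly one point over the site $0$. Hence the translates $\R_0+y$, $y\in\ZZ^d$, cover $\RR^d$, and by Lemma~\ref{unique} almost every point lies in only one of them. The cover is closed and locally finite, so each boundary point of $\R_0$ lies in a second translate. Thus $\partial\R_0$ has measure zero.

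Let $\R$ be the closure of the interior of $\R_0$. It differs from $\R_0$ by a subset of $\partial\R_0$, and $\partial\R\subset\partial\R_0$. The set $\R+\ZZ^d$ is closed and has full measure, so $\R$ is a $\ZZ^d$-tile.

An interior point of $\R$ lies in no other tile. So $\Gamma^u$ is a discrete plane for nonsingular $u$, and its point over a given site is unchanged when $u$ is replaced by a nearby nonsingular vector. Choose $u_0$ such that $\pi(L)+u_0$ avoids $\partial\R_0$. The base of a tower over $u_0$ is contained in $\Gamma^{u_0}$ and hence equals it. By Proposition~\ref{complexity}, $\Gamma^{u_0}$ is $K$-simple. Every other $\Gamma^u$ is a pointwise limit of translates $\Gamma^{u_0}-x=\Gamma^{u_0+\pi(x)}$ with $x\in L$, so it is $K$-simple too.
\end{proof}

We shall use the following remark. Since $\R$ is bounded and is the closure of its interior $\R^\circ$,
\begin{equation}\label{rigid}
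z+\R^\circ\subset\R\quad\text{implies}\quad z=0 .
\end{equation}

\subsection{Model sets}

\begin{proof}[Proof of Theorem~\ref{main}]
Write the scheme in the form \eqref{normal} and let $\R$ be the tile of Proposition~\ref{tile}. Since $\ZZ^d\subset\pi(L)$, assertion (i) holds.

Let $W$ be obtained from $\R+w_1,\dots,\R+w_q$. Choose $u$ such that all $u-w_i$ are nonsingular for $\R$. Then $u$ is nonsingular for $W$. Put $\Gamma^{(i)}=\Gamma^{u-w_i}$. For $r\geq1$, define the \emph{joint $r$-pattern} at $n\in\ZZ^k$ as the family
\[\big(\Gamma^{(i)}(n+x)-\Gamma^{(1)}(n)\big)_{1\leq i\leq q,\ x\in\ZZ^k\cap B(0,r)} .\]

We claim that there are at most $K(q)r^k$ joint $r$-patterns. Take finitely many sites with distinct joint $r$-patterns. Choose $v_i\in L$ with $\pi(v_i)$ so close to $w_1-w_i$ that
\[\Gamma^{(1)}-v_i=\Gamma^{u-w_1+\pi(v_i)}\]
agrees with $\Gamma^{(i)}$ over the balls of radius $r$ about these sites. Put $\tau_i=h(v_i)$. At each of the chosen sites, the joint $r$-pattern is then determined by the $(\tau,r)$-pattern of $\Gamma^{(1)}$. The claim follows because $\Gamma^{(1)}$ is $K$-simple, with a bound that does not depend on $\tau$.

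Whether a point $p\in L$ satisfies $\pi(p)+u\in W$ depends only on which of the sets $\Gamma^{(i)}$ contain $p$. If it does, then $p=\Gamma^{(i)}(h(p))$ for some $i$. By \eqref{compare} there is a constant $c'\geq1$ such that, for $r\geq1$, the $r$-patch of $Y(W,u)$ at $p_\parallel$ is determined by this index $i$ and the joint $c'r$-pattern at $h(p)$. Therefore $P_W(r)\leq qK(q)(c'r)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
The first assertion is Proposition~\ref{lower}. For the second, choose $\varepsilon>0$ with $S+B(0,\varepsilon)\subset O$. The compact sets $\R-w$ with $w\in\R^\circ$ are neighbourhoods of $0$, and by \eqref{rigid} their intersection is $\{0\}$. So finitely many of them intersect in a neighbourhood $V\subset B(0,\varepsilon)$ of $0$.

Cover $S$ by the interiors of finitely many translates $V+z$ with $z\in S$, and let $W'$ be the union of these translates. By Theorem~\ref{main}, $P_{W'}(r)=O(r^k)$. The closure $W$ of the interior of $W'$ satisfies $S\subset W\subset O$, and it has the same model sets as $W'$ for every $u$ that is nonsingular for $W'$.
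\end{proof}

\subsection{Codings}

\begin{proof}[Proof of Theorem~\ref{coding}]
Let $A$ be the matrix with columns $-\alpha_1,\dots,-\alpha_k$, so that $\pi(n,y)=y+\sum n_l\alpha_l$. By assumption, $\pi$ is injective on $L$ and has dense image. Let $\R$ be the tile of Proposition~\ref{tile}. For $a=(a_1,\dots,a_k)\in(\ZZ^d)^k$ let $\R(a)$ be the closure of
\[\R^\circ\cap\bigcap_{l=1}^k(\R^\circ-\alpha_l-a_l).\]
At most $(4D+1)^{dk}$ of these sets are non-empty. They are the closures of their interiors, have boundaries of measure zero, and tile $\R$. On $\R(a)$, translation by $\alpha_l$ modulo $\ZZ^d$ is the map $u\mapsto u+\alpha_l+a_l$, which takes values in $\R$. This proves (i).

For nonsingular $u\in\R$, let $c_u(n)$ be the label $a$ of the subtile that contains $u+\sum n_l\alpha_l$ modulo $\ZZ^d$. The subshift $X$ is the closure of the set of these codings. The label $c_u(n)$ is the list of the $k$ height increments of $\Gamma^u$ at $n$. Hence the block of $c_u$ on $B(n,r)$ is determined by the $(0,r+1)$-pattern of $\Gamma^u$ at $n$. All nonsingular $u$ give the same blocks, by density of the orbits. So $X$ has at most $K(1)(r+1)^k$ blocks on $B(0,r)$, which proves (ii).

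Suppose that $u_i,u_i'\in\R$ are nonsingular, that $c_{u_i}$ and $c_{u_i'}$ agree on $B(0,i)$, and that $u_i\to u$ and $u_i'\to u'$. Both $\Gamma^{u_i}$ and $\Gamma^{u_i'}$ contain $0$, so they agree over $B(0,i)$. Therefore $u+\pi(p)\in\R^\circ$ implies $u'+\pi(p)\in\R$, for every $p\in L$. By density, $u'-u+\R^\circ\subset\R$, and \eqref{rigid} gives $u=u'$.

Thus $c_u\mapsto u$ is uniformly continuous and extends to a factor map $\phi:X\to\TT^d$. The coding depends continuously on $u$ at nonsingular points, so the fibre of $\phi$ over such a point is $\{c_u\}$. These points have full measure.

Every non-empty closed invariant subset of $X$ is mapped onto $\TT^d$ and hence contains all $c_u$. So $X$ is minimal. Every invariant probability measure on $X$ projects to Haar measure, and it is determined by this fact because almost all fibres are single points. This proves (iii).
\end{proof}

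\end{document}
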